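\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.} }{\hfill$\square$\vspace{5pt}}

\begin{document}

\title{Obvious manipulations and strong vetoes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a voting rule depends only on the agents' top alternatives, a theorem of Arribillaga and Bonifacio says that it is free of obvious manipulations exactly when all its vetoes are strong. First, we give a direct proof of this theorem, a few lines long in each direction. It rests on one observation: an agent who can veto an alternative must do so whenever she ranks it last. Second, we show that, with three or more alternatives, none of the preferences that the proof inspects can be spared.
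\end{abstract}

\section{Introduction}

A voting rule turns the preferences reported by a group of agents into a collective choice. If all preferences are admissible and at least three alternatives can be chosen, only dictatorships never reward a lie \citep{gibbard,satterthwaite}. It is therefore useful to ask which rules reward only those lies that are hard to recognize.

\cite{troyan} call a manipulation \emph{obvious} when it improves the worst or the best outcome that the agent may receive. For tops-only rules, \cite{ab} characterize the absence of such manipulations in terms of vetoes. A report vetoes an alternative if it excludes that alternative whatever the other agents do. The veto is strong if the reports that exclude the alternative are precisely those that do not rank it first. Their main theorem states that a tops-only rule has no obvious manipulation if and only if all its vetoes are strong.

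In this paper we give a simpler proof of that theorem, under the same hypotheses (Theorem~\ref{main}). The original proof of necessity starts from a veto that is not strong, distinguishes the two ways in which this can happen, and in each modifies a preference until it admits a manipulation. We start instead from the preferences that rank the vetoed alternative last. All of them must veto it. Tops-onlyness spreads this veto to every top but one, and ontoness settles the remaining top by elimination, so no cases arise. The original proof of sufficiency computes all option sets and compares their extreme elements. We read a veto that is not strong directly off any obvious manipulation.

Next, we ask whether the argument could inspect fewer preferences. With $m$ alternatives it uses $m(m-1)$ of them, one for each choice of a top and a bottom. Theorem~\ref{test} shows that, for $m\geq3$, every such choice is needed.

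The closest work is, of course, \cite{ab}. The theorem, the notion of strong veto, and the device of placing a vetoed alternative last are theirs; what we contribute is a more economical argument around that device. Earlier, \cite{aziz} had observed that a rule without vetoes has no obvious manipulation. Recently, \cite{abf} have obtained the theorem as the one-voter case of a characterization for coalitions, which passes through intermediate conditions on reported tops and option sets. Our proof needs no intermediate characterization and invokes no earlier result.\footnote{Our step-by-step comparison is with the October 2022 arXiv text of \cite{ab}. We have not examined the proof in the journal version, nor the details of the coalitional proof.}

Section~\ref{prelim} fixes the model and the definitions. Section~\ref{secmain} contains the proof. Section~\ref{applic} applies it to the problem of testing a rule on few preferences, and Section~\ref{final} closes with some remarks.

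\section{Preliminaries}\label{prelim}

\subsection{Model}

Let $N=\{1,\ldots,n\}$ be a set of $n\geq2$ \emph{agents} and $X$ a finite set of $m\geq2$ \emph{alternatives}. A \emph{preference} is a strict linear order on $X$, and $\mathcal P$ is the set of all preferences. The \emph{top} of $P_i\in\mathcal P$, written $t(P_i)$, is the alternative it ranks first, and its \emph{bottom} is the one it ranks last. We write a profile $P\in\mathcal P^n$ as $(P_i,P_{-i})$ to single out agent $i$.

A \emph{rule} is an onto function $f:\mathcal P^n\longrightarrow X$. It is \emph{tops-only} if $f(P)=f(P')$ whenever $t(P_j)=t(P'_j)$ for all $j\in N$. A report $P_i'$ is a \emph{manipulation at $P_i$} if it is profitable against some $P_{-i}$, that is, if $f(P'_i,P_{-i})\;P_i\;f(P_i,P_{-i})$.

\subsection{Obvious manipulations}

The outcomes that remain possible once agent $i$ reports $P_i$ form her \emph{option set} \citep{barbera},
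\[
O(P_i)=\{f(P_i,P_{-i}):P_{-i}\in\mathcal P^{n-1}\}.
\]
Under a tops-only rule, two reports of agent $i$ with the same top have the same option set. For non-empty $Y\subseteq X$, let $W(P_i,Y)$ and $B(P_i,Y)$ be the worst and the best elements of $Y$ under $P_i$.

\begin{definition}[\citealp{troyan}]
A manipulation $P_i'$ at $P_i$ is \textbf{obvious} if
\begin{equation}\label{worst}
W(P_i,O(P_i'))\;P_i\;W(P_i,O(P_i))
\end{equation}
or
\begin{equation}\label{best}
B(P_i,O(P_i'))\;P_i\;B(P_i,O(P_i)).
\end{equation}
A rule under which no agent has an obvious manipulation is \textbf{not obviously manipulable (NOM)}.
\end{definition}

\section{Main theorem}\label{secmain}

The theorem involves two kinds of veto.

\begin{definition}[\citealp{ab}]
Agent $i$ \textbf{vetoes $x$ via $P_i$} if $x\notin O(P_i)$. She \textbf{strongly vetoes $x$} if the preferences via which she vetoes $x$ are exactly those whose top is not $x$.
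\end{definition}

Let $V_i$ be the set of alternatives that $i$ vetoes via at least one preference, and $SV_i$ the set of those she strongly vetoes. Since $m\geq2$, we have $SV_i\subseteq V_i$. The following example displays both kinds of veto, as well as the manipulation behind the proof.

\begin{example}
Let $X=\{1,2,3\}$ and $f(P)=\min_{j\in N}t(P_j)$, so that $O(P_i)=\{1,\ldots,t(P_i)\}$. Each agent strongly vetoes $3$. She also vetoes $2$, by reporting top $1$, but not strongly, because top $3$ leaves $2$ open. If she ranks $3$ first and $2$ last, the truth exposes her to her bottom, while reporting top $1$ protects her from it. This is an obvious manipulation.
\end{example}

\begin{theorem}[\citealp{ab}]\label{main}
A tops-only rule is NOM if and only if $SV_i=V_i$ for each $i\in N$.
\end{theorem}

\begin{proof}
($\Longrightarrow$) Let $f$ be tops-only and NOM, and let $i$ veto $x$ via $P_i'$. Then \emph{she vetoes $x$ via every $P_i$ that ranks $x$ last}: if $f(P_i,P_{-i})=x$ for some $P_{-i}$, then $P_i'$, all of whose outcomes beat $x$, would be profitable against $P_{-i}$ and would satisfy \eqref{worst}. Each $y\neq x$ is the top of such a $P_i$, so, by tops-onlyness, she vetoes $x$ via every preference whose top is not $x$. The preferences with top $x$ share a single option set, which by ontoness must therefore contain $x$. Hence $x\in SV_i$.

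\smallskip
\noindent($\Longleftarrow$) Let $P_i'$ be an obvious manipulation at $P_i$. If \eqref{worst} holds, every element of $O(P_i')$ beats $w=W(P_i,O(P_i))$, so $w\neq t(P_i)$ and $i$ vetoes $w$ via $P_i'$ but not via $P_i$. If \eqref{best} holds, the best element of $O(P_i)$ is not $t(P_i)$, so $i$ vetoes $t(P_i)$ via $P_i$. Either way, she has a veto that is not strong.
\end{proof}

\section{Application}\label{applic}

The proof above is complete as it stands. In this section we use it to find the preferences at which a rule has to be checked. Call $\mathcal T\subseteq\mathcal P$ a \emph{test set} if every tops-only rule under which no agent has an obvious manipulation at a preference in $\mathcal T$ is NOM.

\begin{theorem}\label{test}
Let $m\geq3$. Then $\mathcal T$ is a test set if and only if, for all distinct $x,y\in X$, it contains a preference with top $y$ and bottom $x$. In particular, the smallest test sets have $m(m-1)$ elements.
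\end{theorem}

For the ``only if'' part we need a rule whose obvious manipulations are confined to one top and one bottom.

\begin{lemma}\label{rule}
Let $m\geq3$ and let $x,y\in X$ be distinct. There is a tops-only rule that is not NOM and whose obvious manipulations all occur at preferences with top $y$ and bottom $x$.
\end{lemma}

\begin{proof}
Identify $X$ with the integers modulo $m$ in such a way that $x=0$, and define
\[
f(P)=\begin{cases}
y & \text{if } t(P_1)=t(P_2)\notin\{x,y\},\\
t(P_1)-t(P_2) & \text{otherwise.}
\end{cases}
\]
Fix the top of one of the agents $1$ and $2$. As the other one runs through the remaining tops, the outcome runs through $X\setminus\{x\}$. When their tops agree, the outcome is $x$ if the common top is in $\{x,y\}$, and $y$ otherwise. Thus, for $i\in\{1,2\}$,
\[
O(P_i)=\begin{cases}
X & \text{if } t(P_i)\in\{x,y\},\\
X\setminus\{x\} & \text{otherwise.}
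\end{cases}
\]
So $f$ is onto, and every option set of any other agent is $X$. As $m\geq3$, agent $1$ vetoes $x$ via some preference, but she does not veto it via those with top $y$. By Theorem~\ref{main}, $f$ is not NOM.

Now let $P_i'$ be an obvious manipulation at $P_i$. Then $i\in\{1,2\}$. Since $t(P_i)\in O(P_i)$, condition \eqref{best} fails, so \eqref{worst} holds and the worst element of $O(P_i)$ lies outside $O(P_i')$. That element can only be $x$. Hence $O(P_i)=X$, the bottom of $P_i$ is $x$, and its top, which belongs to $\{x,y\}$, is $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
($\Longleftarrow$) The first half of the proof of Theorem~\ref{main} needs only one preference with top $y$ and bottom $x$ for each $y\neq x$, and we may take it from $\mathcal T$. So, if there is no obvious manipulation at any preference in $\mathcal T$, all vetoes are strong. By the second half of that proof, the rule is NOM.

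\smallskip
\noindent($\Longrightarrow$) If $\mathcal T$ has no preference with top $y$ and bottom $x$, the rule of Lemma~\ref{rule} shows that $\mathcal T$ is not a test set.
\end{proof}

\section{Final Remarks}\label{final}

Table~\ref{compare} sets the proof of Theorem~\ref{main} beside the original one.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}p{2.3cm}p{5.9cm}p{5.1cm}@{}}
\toprule
Step & Original proof (2022) & Section~\ref{secmain}\\
\midrule
Necessity & Two cases, each modifying a preference and transferring an outcome to it & One observation about the preferences that rank $x$ last; no cases\\
\addlinespace
Top equal to $x$ & Separate case, in which a manipulation is constructed & Settled by elimination\\
\addlinespace
Sufficiency & A formula for all option sets, then two inequalities between their extreme elements & A veto that is not strong is read off \eqref{worst} or \eqref{best}\\
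\bottomrule
\end{tabular}
\caption{\emph{The two proofs compared.}}\label{compare}
\end{table}

We end with two remarks on the hypotheses. First, the italicized observation in the proof of Theorem~\ref{main} holds for every NOM rule, tops-only or not. The sufficiency argument does not use tops-onlyness either, and the necessity argument never uses \eqref{best}. \cite{ab} note these last two features of their own proof as well.

Second, neither of the two steps that follow the observation can do without its hypothesis. If ontoness is dropped, a constant function has no manipulation, yet every other alternative is vetoed even via the preferences that rank it first. If tops-onlyness is dropped, let $m\geq3$, let agent $1$ discard her bottom, and let agent $2$ choose her favorite among the rest. Each agent's option set then consists of her $k$ best reported alternatives, where $k=m-1$ for agent $1$, $k=2$ for agent $2$, and $k=m$ for the others. No set of $k$ alternatives has a better worst or best element than the true $k$ best, so the rule is NOM. But agent $1$ vetoes an alternative only when she ranks it last, so her vetoes are not strong.

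\begin{thebibliography}{9}

\bibitem[Arribillaga and Bonifacio(2024)]{ab}
Arribillaga, R.~P. and A.~G. Bonifacio (2024): ``Obvious manipulations of tops-only voting rules,'' \emph{Games and Economic Behavior}, 143, 12--24. First version: arXiv:2210.11627, October 2022.

\bibitem[Arribillaga et~al.(2026)]{abf}
Arribillaga, R.~P., A.~G. Bonifacio, and F.~Fioravanti (2026): ``Obvious group manipulations in voting,'' arXiv:2611.26224.

\bibitem[Aziz and Lam(2021)]{aziz}
Aziz, H. and A.~Lam (2021): ``Obvious manipulability of voting rules,'' in \emph{Algorithmic Decision Theory}, Springer, 179--193.

\bibitem[Barber\`a and Peleg(1990)]{barbera}
Barber\`a, S. and B.~Peleg (1990): ``Strategy-proof voting schemes with continuous preferences,'' \emph{Social Choice and Welfare}, 7, 31--38.

\bibitem[Gibbard(1973)]{gibbard}
Gibbard, A. (1973): ``Manipulation of voting schemes: a general result,'' \emph{Econometrica}, 41, 587--601.

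\bibitem[Satterthwaite(1975)]{satterthwaite}
Satterthwaite, M.~A. (1975): ``Strategy-proofness and Arrow's conditions: existence and correspondence theorems for voting procedures and social welfare functions,'' \emph{Journal of Economic Theory}, 10, 187--217.

\bibitem[Troyan and Morrill(2020)]{troyan}
Troyan, P. and T.~Morrill (2020): ``Obvious manipulations,'' \emph{Journal of Economic Theory}, 185, 104970.

\end{thebibliography}

\end{document}
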